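\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\fr}{\operatorname{fr}}

\begin{document}

\title[The Bennequin inequality for non-orientable surfaces]{Legendrian contact homology and the Bennequin inequality for non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Bennequin's inequality to non-orientable surfaces in $P\times\R$, where $P$ is a punctured Riemann surface, and in particular in standard contact $\R^3$. If the contact planes twist $m-\chi(F)$ times along the Legendrian boundary of a surface $F$, with $m>0$, then $F$ contains $m$ disjoint null-homotopic M\"obius bands, each with exactly one negative half twist. As an application, every spanning surface of a link in $\R^3$ bounds its Thurston--Bennequin number in terms of the Gordon--Litherland form. We prove a similar inequality for knots on closed surfaces. The proofs apply linearized Legendrian contact homology to curves on immersed overtwisted discs.
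\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a punctured Riemann surface with an exact symplectic form $d\theta$, and give $P\times\R$ the contact structure $\xi=\ker\alpha$, $\alpha=dz-\theta$, and the orientation $\alpha\wedge d\alpha$. Standard contact $\R^3$ is the case $P=\R^2$, $\theta=y\,dx$. If a Legendrian link $\Lambda$ lies on a surface $F$, its \emph{twisting} $\tw(\Lambda,F)$ is the contact framing minus the framing given by $F$, summed over the components of $\Lambda$. A \emph{spanning surface} for $\Lambda$ is a compact embedded surface $F$ without closed components, orientable or not, such that $\pa F=\Lambda$. In $\R^3$ we have
$$\tw(\Lambda,F)=\tb(\Lambda)-s(F),$$
where $\tb$ is the Thurston--Bennequin number and $s(F)$ is the linking number of $\Lambda$ with its push-off into $F$.

Bennequin \cite{BEN} proved in $\R^3$, and Eliashberg \cite{EL92} in every tight contact manifold, that an orientable spanning surface satisfies
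\begin{equation}\label{ben}
\tw(\Lambda,F)\le-\chi(F).
\end{equation}
For non-orientable surfaces this is false. The unknot with $\tb=-1$ bounds a M\"obius band with one negative half twist, for which $s=-2$ and the twisting is $1$. Nevertheless \eqref{ben} often holds, and then it can be much stronger than any bound given by a Seifert surface. For odd $n\ge3$ the maximal Thurston--Bennequin number of the $(2,-n)$ torus knot is $-2n$. This is the bound which \eqref{ben} predicts from its M\"obius band, while its Seifert surface only gives $n-2$.

The cases known so far were obtained by different methods. Ng \cite{NG} determined the maximal Thurston--Bennequin number of alternating links using Khovanov homology, and K\'alm\'an \cite{KAL} treated $+$adequate links using the Kauffman bound of Rudolph \cite{RUD}. Their formulas can be read as \eqref{ben} for a state surface. Lidman and Sivek \cite{LS} used Stein fillings of reducible manifolds to bound the Thurston--Bennequin numbers of cables, which include the boundaries of M\"obius bands. Yasui \cite{YAS} found knotted $(n,-1)$-cables whose contact framing exceeds the cabling framing.

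In this paper we show that M\"obius bands with one negative half twist are the only reason for \eqref{ben} to fail. Our tool is the linearized contact homology of Chekanov \cite{CHEK}. Bj\"orklund \cite{BJ} made this invariant combinatorial in $P\times\R$ and used it to show that the classical invariants do not classify the Legendrian knots in any homology class. We use it for the complementary question of which values the classical invariants can take.

In Section \ref{double} we describe how linearized contact homology changes when a Legendrian link passes through a double point. In Section \ref{clasped} we introduce \emph{clasped discs}, which are immersed overtwisted discs with a simple kind of self-intersection. Such discs exist in $\R^3$, but we prove that each of them has a double arc which closes up to a Legendrian knot with $\tb=-1$. In Section \ref{construct} we build clasped discs from a surface with too much twisting, following the outline of the convex surface proof of \eqref{ben}.

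\begin{remark}
Contact homology is only applied to auxiliary links drawn on the clasped discs. We assume nothing about the contact homology of $\Lambda$, which may well vanish.
\end{remark}

The universal cover of $P\times\R$ is diffeomorphic to $\R^3$, and we measure framings of null-homotopic knots by lifting them to this cover. We call a knot \emph{exceptional} if it is null-homotopic and its lifts are isotopic to Legendrian knots with $\tb=-1$ and rotation number zero. We call a M\"obius band \emph{exceptional} if its core is exceptional and its framing is $-\frac12$. The second condition means that the boundary of a lifted band is the $(2,-1)$-cable of its core.

\begin{theorem}\label{main}
Let $F$ be a spanning surface for a Legendrian link $\Lambda\subset P\times\R$ and suppose that $m=\tw(\Lambda,F)+\chi(F)$ is positive. Then $F$ contains $m$ pairwise disjoint exceptional M\"obius bands. In $\R^3$ they can be chosen so that their cores have pairwise linking number zero.
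\end{theorem}

For $F\subset\R^3$ let $G_F$ be the Gordon--Litherland form on $H_1(F;\Z)$ \cite{GL}, let $b_\pm(F)$ be its positive and negative indices, and let $u(F)\le b_-(F)$ be the largest number of pairwise orthogonal classes of square $-1$. We normalize the knot signature $\sigma$ to be $-2$ on the right-handed trefoil.

\begin{corollary}\label{cor}
Every spanning surface $F$ of a Legendrian link $\Lambda\subset\R^3$ satisfies
$$\tb(\Lambda)\le s(F)-\chi(F)+u(F).$$
If $\Lambda$ is a knot, this is equivalent to
$$\tb(\Lambda)+1+2\sigma(\Lambda)\le 3b_+(F)-\bigl(b_-(F)-u(F)\bigr).$$
\end{corollary}

No assumption is made on a diagram or on the definiteness of $G_F$. The bound is sharp for every non-split alternating link, and equality occurs for every value of $u(F)$. The same method applies to knots on closed surfaces, which need not be null-homologous with any coefficients.

\begin{theorem}\label{closed}
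Let $K\subset P\times\R$ be a Legendrian knot on a closed connected orientable surface $\Sigma$ of genus $g\ge1$. Then either $\tw(K,\Sigma)\le g-1$, or $\Sigma$ contains an exceptional knot which has surface framing zero and crosses $K$ exactly once.
\end{theorem}

These results are proved in Section \ref{examples}, where we also give examples.

\section{Preliminaries}\label{prel}

This section collects the tools we need. Subsection \ref{convex} concerns convex surfaces, including non-orientable ones. Subsection \ref{lch} states the results on contact homology and rulings which we use.

We allow Legendrian curves to have corners, provided that they do not reverse direction there. A corner is rounded in the Lagrangian projection of a Darboux chart, with a small correction of area nearby. The result is well defined up to Legendrian isotopy, also in families. If the curve lies on a surface which is tangent to $\xi$ at the corners, its twisting is the sum of the twistings along its edges.

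\subsection{Convex surfaces}\label{convex}
We refer to Giroux \cite{GIR} and Honda \cite[Section 3]{HON}. A compact two-sided surface $S$ with Legendrian boundary is \emph{convex} if it is transverse to a contact vector field $X$. The \emph{dividing set} $\Gamma=\{\alpha(X)=0\}$ cuts $S$ into \emph{regions}, which are positive or negative according to the sign of $\alpha(X)$. A boundary component with twisting $-k$ meets $\Gamma$ in $2k$ points.

If all boundary twistings of an oriented surface are non-positive, then the surface can be made convex by a small isotopy fixing the boundary. Standard collars, which are ruled by parallel Legendrian curves, can be kept fixed, and a transverse contact vector field given near them can be extended \cite[Proposition 3.1]{HON}. In a tight manifold, Giroux's criterion says that no closed component of $\Gamma$ bounds a disc in a convex surface other than a sphere.

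Let $t$ be the flow coordinate of $X$. Over a region we can write $\xi=\ker(dt+\beta)$, where $d\beta$ is an area form. The \emph{Liouville field} $Y$, defined by $\iota_Yd\beta=\beta$, is tangent to the characteristic foliation and extends by zero to $\Gamma$. Its flow $\psi_T$ for time $-T$ therefore exists for all $T$. For $T>0$ it moves points away from $\Gamma$, and
\begin{equation}\label{contract}
\psi_T^*\beta=e^{-T}\beta .
\end{equation}
We will use the following local form of Giroux's flexibility theorem.

\begin{lemma}\label{flex}
Let $Q$ be a compact disc, possibly with corners. Let $\beta,\beta'$ be $1$-forms on $Q$ which agree near $\pa Q$, such that $d\beta$ and $d\beta'$ are area forms. Assume that the Liouville field $Y$ of $\beta$ points outwards or is tangent along $\pa Q$. Then for every $\delta>0$ there is an isotopy of $Q\times\{0\}$ in $(Q\times(-\delta,\delta),\ker(dt+\beta))$, fixed near the boundary, after which its characteristic foliation is $\ker\beta'$.
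\end{lemma}

\begin{proof}
Gray's theorem for the linear path from $dt+\beta$ to $dt+\beta'$ gives such an isotopy in $Q\times\R$. Let $f(t)$ be a cut-off function supported in $(-\delta,\delta)$, equal to $1$ near $0$, with $tf'(t)\le0$. The flow of the contact vector field $f\pa_t+f'Y$ defines a contact embedding of $Q\times\R$ into $Q\times(-\delta,\delta)$ which is the identity near $t=0$. Compose the isotopy with this embedding.
\end{proof}

For a one-sided surface we let $X$ be defined only up to sign. The dividing set and the regions still make sense.

\begin{lemma}\label{onesided}
A compact surface $F$ whose boundary is Legendrian with non-positive twistings can be isotoped, keeping given standard collars fixed, so that it is transverse to a contact vector field $\pm X$ defined up to sign. The field may be prescribed near the collars.
\end{lemma}

\begin{proof}
Choose disjoint one-sided curves in the interior of $F$ with orientable complement. After an isotopy, and stabilization if necessary, each is Legendrian with twisting $-n/2$ for some odd $n>0$. It then has a neighborhood modeled on
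$$\ker(\cos\phi\,dx-\sin\phi\,dy),\qquad (x,y,\phi)\sim(-x,-y,\phi+n\pi),$$
and we may isotope $F$ to be $\{y=0\}$ there. This M\"obius band is transverse to $\pm\pa_y$ and is ruled by the Legendrian curves $|x|=\text{const}$. The complement of slightly thinner bands is orientable and has standard collars, so the orientable case applies to it.
\end{proof}

\subsection{Contact homology and rulings}\label{lch}
Let $L\subset\R^3$ be an oriented Legendrian link with generic Lagrangian projection. Its differential graded algebra (DGA) is freely generated over $\Z_2$ by the crossings of the projection. The differential of a crossing counts immersed polygons having their only positive corner there, and records their negative corners \cite{CHEK}. The area of such a polygon is the height of its positive corner minus the heights of its negative corners.

We only use the $\Z_2$-grading, in which positive crossings are even and negative crossings are odd. An \emph{augmentation} is a unital algebra map $e$ to $\Z_2$ which vanishes on odd generators and on the image of the differential. It gives a linearized differential on the vector space spanned by the crossings, with homology $LCH(L,e)$. The set of graded vector spaces obtained in this way is a Legendrian isotopy invariant \cite{CHEK}. Since $\tb$ is the writhe of the projection,
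\begin{equation}\label{euler}
\dim LCH_{\rm even}(L,e)-\dim LCH_{\rm odd}(L,e)=\tb(L).
\end{equation}

Suppose that every component of $L$ has an augmentation. Extending these by zero on crossings between different components gives an augmentation of $L$, which we call \emph{pure}. For a pure augmentation, the crossings where a component $A$ passes over a component $B$ span a direct summand of the linearized complex. Its Euler characteristic is $\lk(A,B)$ if $A\neq B$, and $\tb(A)$ if $A=B$.

Normalize the HOMFLY polynomial by $v^{-1}H_+-vH_-=wH_0$ and $H(\text{unknot})=1$. Let $\rho(L)\in\Z[w^{\pm1}]$ be the coefficient of $v^{\tb(L)+1}$ in $H(L)$. We need the following results.
\begin{enumerate}
\item[(A)] (Fuchs and Tabachnikov \cite{FT}.) No power of $v$ smaller than $\tb(L)+1$ occurs in $H(L)$. In particular, $\rho(L)=0$ if $L$ is smoothly isotopic to a Legendrian link with larger $\tb$.
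\item[(B)] (Rutherford \cite[Section 4]{RUT}.) We have $\rho(L)=\sum w^{j}$, summed over the oriented normal rulings of a front of $L$, where $j=\#\text{switches}-\#\text{left cusps}+1$. In particular, $\rho(L)$ has non-negative coefficients.
\item[(C)] (Fuchs \cite{FU}, Sabloff \cite[Theorem 1.3]{SAB}.) A knot with an oriented normal ruling has an augmentation. A knot with an augmentation has rotation number zero, and hence odd $\tb$.
\item[(D)] (Ekholm, Honda and K\'alm\'an \cite{EHK}; Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite[Theorem 1.1]{CDGG}.) An oriented exact Lagrangian cobordism $W$ with negative end $L$ and positive end $L'$ takes each augmentation $e$ of $L$ to an augmentation $e'$ of $L'$. The vector spaces $LCH(L,e)$, $LCH(L',e')$ and $H_*(W,L;\Z_2)$ form an exact triangle. We only use the triangle without gradings.
\end{enumerate}

\section{Contact homology at a double point}\label{double}

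In this section we compare the three Legendrian links obtained by resolving a double point. We single out a property of linearized contact homology which passes from one of them to the other two.

\begin{definition}
An oriented Legendrian link $L\subset\R^3$ is \emph{lean} if $LCH_{\rm even}(L,e)=0$ for every augmentation $e$.
\end{definition}

By \eqref{euler} we always have $\dim LCH(L,e)\ge-\tb(L)$, and $L$ is lean exactly when equality holds for all $e$. A split union of unknots with $\tb=-1$ is lean, since it has a projection without positive crossings.

Consider an immersed oriented Legendrian link with one double point, at which the two branches have distinct tangent lines. After a small perturbation its Lagrangian projection is generic, and the double point is a crossing $a$ of height zero. Separating the branches slightly in the $z$-direction gives Legendrian links $L_+$ and $L_-$, in which $a$ is a positive and a negative crossing respectively. Smoothing $a$ according to the orientation gives a Legendrian link $L_0$. We have
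\begin{equation}\label{tbs}
\tb(L_+)=\tb(L_0)+1=\tb(L_-)+2,
\end{equation}
so the skein relation for $H$ gives
\begin{equation}\label{skein}
\rho(L_+)=\rho(L_-)+w\rho(L_0).
\end{equation}
By (B), it follows that $0\le\rho(L_-)\le\rho(L_+)$ coefficient by coefficient.

\begin{lemma}\label{lean}
If $L_+$ is lean, then so are $L_-$ and $L_0$.
\end{lemma}

\begin{proof}
Make the height of $a$ smaller than the area of every bounded region of the projection. Then the differential of $a$ vanishes for both $L_+$ and $L_-$. The polygons without a corner at $a$ are the same for the two links, so their DGAs become equal when $a$ is set to zero.

Let $e$ be an augmentation of $L_-$. Since $a$ is odd, $e(a)=0$, and $e$ is also an augmentation of $L_+$. In both linearized complexes $a$ spans a subcomplex, and the two quotient complexes coincide. Hence
$$\dim LCH(L_-,e)\le\dim LCH(L_+,e)+2=-\tb(L_+)+2=-\tb(L_-).$$

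The crossing $a$ of $L_+$ is a contractible Reeb chord, so there is an oriented exact Lagrangian cobordism $W$ from $L_0$ to $L_+$ with a single saddle \cite[Section 6.5]{EHK}. The space $H_*(W,L_0;\Z_2)$ has dimension one. For every augmentation $e$ of $L_0$, (D) and \eqref{tbs} give
$$\dim LCH(L_0,e)\le\dim LCH(L_+,e')+1=-\tb(L_0).\qedhere$$
\end{proof}

\begin{lemma}\label{twodiscs}
If $L$ has two components and $\rho(L)=w^{-1}$, then both components have augmentations.
\end{lemma}

\begin{proof}
By (B), a front of $L$ has an oriented normal ruling with two more left cusps than switches. Form the graph with one vertex for each ruling disc and one edge for each switch. Its Euler characteristic is $2$, so it is disconnected. The ruling discs in a connected component of the graph form an oriented normal ruling of a non-empty sublink. Thus each component of $L$ has such a ruling, and (C) applies.
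\end{proof}

\section{Clasped discs}\label{clasped}

We define clasped discs in Subsection \ref{defclasp}. In Subsection \ref{sectors} we sweep them out by Legendrian knots and find that every crossing change on the way goes from $L_+$ to $L_-$. In Subsection \ref{key} we combine this with Section \ref{double}.

\subsection{Definition}\label{defclasp}
In $(\R^3,dz-y\,dx)$ consider the half-planes
$$H_1=\{z=x,\ y\le1\},\qquad H_2=\{z=-x,\ y\ge-1\}.$$
Each is foliated by Legendrian rays in the $y$-direction and is tangent to $\xi$ exactly along its boundary. They meet in the Legendrian segment $I=\{x=z=0,\ |y|\le1\}$. Both of the contactomorphisms $(x,y,z)\mapsto(-x,-y,z)$ and $(x,y,z)\mapsto(x,-y,-z)$ exchange them. The first preserves the coorientation of $\xi$ and the second reverses it.

\begin{definition}\label{defdisc}
A \emph{system of clasped discs} in a contact $3$-manifold is an immersion of a disjoint union of round discs $D^1,\dots,D^m$ with the following properties.
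\begin{itemize}
\item The radii of each disc are Legendrian. The disc is tangent to $\xi$ exactly at its center, which is elliptic, and along its boundary. These tangencies have opposite signs.
\item Every multiple point lies on a \emph{clasp}. This is an arc with a neighborhood contactomorphic to a neighborhood of $I$, in which the immersion consists of the two sheets $H_1$ and $H_2$.
\end{itemize}
\end{definition}

A clasped disc without clasps is an overtwisted disc. Each clasp is the image of the outer parts of two radii, which we call \emph{clasp radii} and \emph{partners} of each other.

If two partners lie in the same disc, the union of their images is a Legendrian knot $c$ with a corner at the center. We call it the \emph{loop} of the clasp. We frame it by the tangent planes of the disc away from the clasp, and by the line spanned by $\pa_x-y\pa_z$ along $I$. This is continuous, since the loop runs in $H_1$ for $y<-1$ and in $H_2$ for $y>1$. In $\R^3$ this framing is an integer, denoted $\fr(c)$.

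\begin{lemma}\label{looptb}
The loop of a clasp in $\R^3$ satisfies $\tb(c)=\fr(c)-1$.
\end{lemma}

\begin{proof}
Along a whole radius, $\xi$ turns through $-\pi$ relative to the disc. Along $I$, the contact plane is spanned by $\pa_y$ and $\pa_x+y\pa_z$, so it turns through $-\pi/2$ relative to either half-plane. Each of the two parts of $c$ outside $I$ therefore contributes $-\pi/2$. The framing turns through $+\pi/2$ along $I$, so $I$ contributes $-\pi$. The total is $-2\pi$.
\end{proof}

\subsection{Sectors}\label{sectors}
Orient each disc so that its center is a positive tangency, and let $\phi$ be the corresponding angular coordinate. By the symmetries above, we may assume that the chart at a clasp preserves the coorientation, and we may choose which sheet is $H_1$. The boundary tangencies are negative, so $\pa H_1$ is oriented by increasing $x$ and $\pa H_2$ by decreasing $x$. Thus
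\begin{equation}\label{angle}
\phi\text{ increases with }x\text{ on }H_1\text{ and with }-x\text{ on }H_2.
\end{equation}

A \emph{sector} is a subset $\{\phi_0\le\phi\le\phi_1\}$ of one of the discs, where $0<\phi_1-\phi_0<2\pi$. Its oriented boundary runs out along the radius $\phi_0$, along the boundary of the disc, and back along the radius $\phi_1$. This is a Legendrian curve with twisting $-\frac12+0-\frac12=-1$ relative to the disc.

Choose a sector in each disc, and let $L$ be the union of their boundaries. If none of the bounding radii is a clasp radius, then $L$ is embedded, because the boundaries of $H_1$ and $H_2$ are disjoint.

\begin{lemma}\label{sweep}
Enlarge one sector by moving one of its bounding radii across a clasp radius. If the outer endpoint of the partner radius is not in any of the sectors, then $L$ changes by a Legendrian isotopy. Otherwise $L$ passes through one double point, from $L_+$ to $L_-$.
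\end{lemma}

\begin{proof}
Let the moving radius be $\{x=z=\tau\}\subset H_1$. It can only meet the rest of $L$ when $\tau=0$, at the point $(0,-1,0)$ of $\pa H_2$. This proves the first statement.

Suppose that $L$ contains this part of $\pa H_2$. In the Lagrangian projection of the chart there is a crossing at $(\tau,-1)$. There the radius has height $\tau$, while $\pa H_2$ has height $-\tau$ and direction $-\pa_x$. If the moving radius is $\phi_1$, it has direction $-\pa_y$ and $\tau$ increases, by \eqref{angle}. The crossing is then positive for $\tau<0$ and negative for $\tau>0$. If the moving radius is $\phi_0$, it has direction $\pa_y$ and $\tau$ decreases. The crossing is then positive for $\tau>0$ and negative for $\tau<0$. Which resolution of a double point is the positive one depends only on the orientation of the manifold, and not on the chart.
\end{proof}

Let $a<b<a+2\pi$ be the angles of two partner radii in one disc, and let $c$ be their loop. For small $\eta>0$, the boundary of the sector $[a-\eta,b]$ has one double point. Let $K_1\cup K_2$ be its oriented smoothing, where $K_2$ is the component through the center.

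\begin{lemma}\label{smooth}
The knot $K_2$ is Legendrian isotopic to $c$. In $\R^3$ we have $\lk(K_1,K_2)=-\fr(c)$.
\end{lemma}

\begin{proof}
Let the radius $b$ lie in $H_1$ and the radius $a$ in $H_2$. The knot $K_2$ runs out along the radius $a-\eta$, follows $\pa H_2$ to $(0,-1,0)$, and returns to the center along the radius $b$. Letting $\eta$ tend to zero is a Legendrian isotopy to $c$. In the chart it takes place in $\{x\ge0\}$, and it avoids $K_1$.

The knot $K_1$ consists of the boundary arc from $a$ to $b$ and a copy of $I$, which we push slightly into $\{x<0\}$. Slide the boundary arc across the open sector $a<\phi<b$, which is disjoint from $c$, until it runs in beside the radius $a$ and out beside the radius $b$. This is a homotopy in the complement of $c$. The resulting curve follows $c$ in the direction opposite to $K_2$. Outside the chart it is the push-off of $c$ within the disc. Inside the chart it stays in $\{x<0\}$ by \eqref{angle}, so it is homotopic there to the push-off in the direction $-\pa_x+y\pa_z$. Its linking number with $K_2$ is therefore $-\fr(c)$.
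\end{proof}

\subsection{The loops of a clasped disc}\label{key}

\begin{theorem}\label{discs}
Let $D^1,\dots,D^m$ be a system of clasped discs in standard contact $\R^3$. Then each $D^i$ has a clasp with itself whose loop $c^i$ satisfies
$$\fr(c^i)=0,\qquad\tb(c^i)=-1.$$
The knot $c^i$ has rotation number zero and an augmentation with one-dimensional linearized homology. The loops can be chosen so that $\lk(c^i,c^j)=0$ for $i\ne j$.
\end{theorem}

\begin{proof}
We first choose the loops, considering one disc $D$ and ignoring the others. List the radii belonging to clasps of $D$ with itself in cyclic order. For an interval $J$ in this cyclic order, let $K_J$ be the boundary of a sector containing exactly these radii, in this order. We allow $J$ to be empty or to contain all of them.

The knot $K_\emptyset$ is an unknot with $\tb=-1$, so $\rho(K_\emptyset)=1$. Lemma \ref{sweep} and \eqref{skein} then show that $\rho(K_J)$ is $0$ or $1$ for every $J$. If $J$ contains all the radii, sliding across the complementary sector is a smooth isotopy from $K_J$ to $\pa D$ which preserves the framing given by $D$. The twistings of these two knots are $-1$ and $0$. Hence $\tb(\pa D)=\tb(K_J)+1$, and $\rho(K_J)=0$ by (A).

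Let $J=[a,b]$ be a shortest interval with $\rho(K_J)=0$. By Lemma \ref{sweep} and minimality, both $a$ and $b$ have their partners in $J$. We claim that they are partners of each other.

Suppose not. Then the boundary of the sector with bounding radii $a$ and $b$ has exactly two double points, on different clasps. Resolve them independently, and denote the results by $K_{\mu\nu}$, where $\mu,\nu\in\{+,-,0\}$ refer to $a$ and $b$ respectively. By Lemma \ref{sweep},
$$K_{++}=K_{(a,b)},\qquad K_{-+}=K_{[a,b)},\qquad K_{+-}=K_{(a,b]},\qquad K_{--}=K_J.$$
The first three have $\rho=1$, so \eqref{skein} at the first double point gives $\rho(K_{0+})=0$. Monotonicity at the second double point gives $\rho(K_{0-})=0$. Applying \eqref{skein} at the first double point again, we get $\rho(K_{--})=\rho(K_{+-})=1$. This contradiction proves the claim.

Let $c$ be the loop of the partners $a,b$, and let $K_1\cup K_2$ be the link of Lemma \ref{smooth}. It is the smoothing $L_0$ of a double point with $L_+=K_{[a,b)}$ and $L_-=K_J$. Hence $\rho(K_1\cup K_2)=w^{-1}$, and by Lemma \ref{twodiscs} both $K_1$ and $K_2$ have augmentations.

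We now make this choice in every disc, obtaining $a^i,b^i,c^i,K^i_1,K^i_2$, and claim that
$$L=\bigcup_i\,(K^i_1\cup K^i_2)$$
is lean. Start with a very thin sector in each $D^i$, just before $a^i$. These sectors are disjoint embedded discs whose boundaries have $\tb=-1$. By the classification of Legendrian unknots \cite{EF}, applied in disjoint balls around them, their boundaries form a split union of standard unknots, which is lean. Enlarge the sectors one at a time until the $i$th one ends just before $b^i$. By Lemmas \ref{sweep} and \ref{lean}, the link remains lean. Finally, for one $i$ after another, move the bounding radius up to $b^i$ and smooth the resulting double point. Each step replaces an $L_+$ by an $L_0$, so the claim follows from Lemma \ref{lean}.

The link $L$ has a pure augmentation. Since $L$ is lean, every direct summand of its linearized complex has non-positive Euler characteristic. Thus
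\begin{equation}\label{signs}
\tb(A)\le0,\qquad\lk(A,B)\le0
\end{equation}
for all distinct components $A,B$ of $L$. Lemmas \ref{looptb} and \ref{smooth} give
$$-1\le-\lk(K^i_1,K^i_2)-1=\fr(c^i)-1=\tb(c^i)=\tb(K^i_2)\le0.$$
By (C), the knot $K^i_2$ has rotation number zero and odd $\tb$. Therefore $\tb(c^i)=-1$ and $\fr(c^i)=0$. Its linearized homology is purely odd with Euler characteristic $-1$, and so has dimension one.

For $i\ne j$, the knot $K^j_2$ is disjoint from $D^i$, since the only clasp it meets is a clasp of $D^j$ with itself. The cycle $K^i_1+K^i_2$ bounds a sector of $D^i$, up to a small smoothing. Hence
$$\lk(K^i_1,K^j_2)+\lk(K^i_2,K^j_2)=0.$$
Both terms vanish by \eqref{signs}, and the second one is $\lk(c^i,c^j)$.
\end{proof}

\begin{corollary}\label{cover}
Every clasped disc in $P\times\R$ has a clasp whose loop is exceptional and has framing $\fr=0$.
\end{corollary}

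\begin{proof}
Lift the disc to the universal cover $\widetilde P\times\R$. The lift is a clasped disc, whose clasps correspond to the clasps with null-homotopic loops. It lies over a compact disc in $\widetilde P$. By Moser's theorem this compact disc embeds symplectically in the standard plane. Since it is simply connected, the embedding lifts to a contact embedding of its product with $\R$ into $\R^3$. Now apply Theorem \ref{discs}.
\end{proof}

The same embedding shows that $P\times\R$ is tight.

\section{Constructing clasped discs}\label{construct}

A surface cannot be convex along a boundary component with positive twisting. In Subsection \ref{model} we therefore move the boundary to a curve on a torus around that component. In Subsection \ref{tongues} we use the solid torus to enlarge disc regions of the surface to clasped discs.

\subsection{A model for positive twisting}\label{model}
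Let $K$ be a Legendrian knot with a framing relative to which its twisting is $k>0$. A neighborhood of $K$ has coordinates $x\in\R/4k\Z$ and $(y,z)$, with $K=\{y=z=0\}$ and $\xi=\ker(dz-y\,dx)$. Dilations of the $(y,z)$-plane preserve $\xi$, so we may assume that the coordinates cover any given bounded part of that plane. The vector field $\pa_x$ is contact, with $\alpha(\pa_x)=-y$. Legendrian lifts of curves in the $(y,z)$-plane are given by $dx=dz/y$.

Choose a smooth compact domain $\Omega$ in the $(y,z)$-plane which is strictly star-shaped and symmetric about the origin, such that
$$\Omega\cap\{|y|\le2\}=[-2,2]\times[-1,1]\qquad\text{and}\qquad\int\frac{dz}{y}=2.$$
Here the integral is taken along $\pa\Omega\cap\{y\le-2\}$, from $(-2,-1)$ to $(-2,1)$. To see that $\Omega$ exists, note that the straight segment between these points has integral $-1$. If we instead go far out along the ray through $(-2,-1)$, cross in the $z$-direction, and return along the ray through $(-2,1)$, then the integral is arbitrarily large. A perturbation of an intermediate path has integral $2$.

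Put $N=(\R/4k\Z)\times\Omega$. The curve $\pa\Omega$, traversed $k$ times, lifts to a closed embedded Legendrian curve $\ell\subset\pa N$. We choose the lift so that $x\equiv0\pmod4$ on the side $z=1$ of the rectangle and $x\equiv2\pmod 4$ on the side $z=-1$. The coordinate $x$ increases by $2$ as $\ell$ passes through $\{y<0\}$ from $z=-1$ to $z=1$, and by another $2$ as it returns through $\{y>0\}$. Thus $\ell$ makes $k$ left-handed turns around $K$ relative to the contact framing, and so represents the given framing.

The dilations of $\ell$ by factors between $1$ and $2$ form an annulus outside $N$, which we call the \emph{model collar} of $\ell$. It is ruled by Legendrian curves, transverse to $\pa_x$, and tangent to $\xi$ exactly where $z=0$. It is therefore a standard collar with twisting $-k$, and its dividing set is $\{y=0\}$. For small $\eps>0$, let $\ell^\pm$ be the translate of $\ell$ by $\pm\eps$ in the $x$-direction, with the translated collar.

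\subsection{Attaching tongues}\label{tongues}
Suppose that we are given disjoint solid tori $N$ as above, and a two-sided convex surface $S$ outside them, with contact vector field $X$. Suppose that $S$ meets each $N$ in $\ell^+\cup\ell^-$, contains the model collars of these curves, and has $X=\pm\pa_x$ near the collar of $\ell^\pm$. The surface may have other Legendrian boundary components.

Call a region of $S$ \emph{good} if it is a positive disc whose boundary consists alternately of dividing arcs and of segments of the curves $\ell^\pm$, with at least one of each.

The positive segments of $\ell^+$ lie over $\{y\le0\}$, and those of $\ell^-$ lie over $\{y\ge0\}$. We associate to each of them a disc in $N$, its \emph{tongue}.
\begin{itemize}
\item For the segment of $\ell^+$ which ends at $(\eps,0,1)$, the tongue is the graph of a function $x=h_+(y,z)$ over $\Omega\cap\{y\le1\}$. Its boundary values on $\pa\Omega$ are those of $\ell^+$, and $h_+=z-1+\eps$ for $y\ge-2$.
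\item For the segment of $\ell^-$ which ends at $(-\eps,0,1)$, the tongue is the graph of a function $x=h_-(y,z)$ over $\Omega\cap\{y\ge-1\}$. Its boundary values on $\pa\Omega$ are those of $\ell^-$, and $h_-=-(z-1+\eps)$ for $y\le2$.
\end{itemize}
All other tongues are translates of these two by multiples of $4$ in the $x$-direction. We extend $X$ as $\pm\pa_x$ over the tongues attached to $\ell^\pm$. The \emph{free edge} $y=\pm1$ of such a tongue lies where $\alpha(X)<0$, and the tongue is tangent to $\xi$ along it.

Tongues attached to the same curve are disjoint. Where both functions are defined, $h_+-h_-=2(z-1+\eps)$, and this is divisible by $4$ only for $z=1-\eps$. So each tongue meets exactly one other tongue. For the two tongues above the intersection is
$$\{x=0,\ z=1-\eps,\ |y|\le1\}.$$
After a translation in $z$, they coincide near this segment with $H_1$ and $H_2$. The intersection is therefore a clasp.

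\begin{proposition}\label{build}
Let $R^1,\dots,R^m$ be distinct good regions. Enlarge each $R^i$ by its tongues and by a strip of $S$ on the far side of each of its dividing arcs. For a suitable choice of strips, the resulting immersed discs can be deformed into a system of clasped discs. The deformation is fixed near the clasps and creates no other double points.
\end{proposition}

\begin{proof}
Call the part of a tongue where $|z-1+\eps|\le\eps/2$ and $|y|\le3/2$ its \emph{patch}. Outside the patches, distinct tongues are at distance at least $\eps$ in the $x$-direction. Choose $\delta<\eps/2$ so that the flow of $X$ embeds $S\times[-\delta,\delta]$. If we move the points of $S$ and of the tongues along $X$ for times less than $\delta$, keeping the patches fixed, then no new double points appear.

We first choose the strips. Take thin disjoint collars of the dividing arcs of the $R^i$ in the adjacent negative regions, and apply the flow $\psi_T$ of Subsection \ref{convex}. The strips stay disjoint. Their ends spread along $\ell^\pm$ towards the singular points at $z=0$, so for large $T$ they cover the arcs along which the tongues are attached to negative regions. Adding these strips and the tongues to $R^i$ gives a piecewise smooth immersed disc $D^i$ transverse to $X$. Its dividing set is a single circle, and its boundary lies in the negative part.

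Next we make the discs tangent to $\xi$ along their boundaries. Write $\xi=\ker(dt+\beta)$ over the negative part. The boundary of $D^i$ consists of free edges, arcs of $\ell^\pm$, and the far sides of the strips. The form $\beta$ vanishes on the first two kinds of arcs. By \eqref{contract}, the integral of $|\beta|$ over the third kind tends to zero as $T\to\infty$. Round the corners of the boundary, changing these integrals arbitrarily little.

Each boundary arc between two consecutive patches contains a piece of a free edge which does not depend on $T$. Pushing the middle of this piece slightly to either side, within the plane of the tongue, changes $\int\beta$ by any sufficiently small amount of either sign. For large $T$ we can therefore arrange that $\int\beta=0$ on each such arc, while $\int|\beta|$ is much smaller than $\delta$. The graph $t=-\int\beta$ over $\pa D^i$ is then a closed Legendrian curve which agrees with $\pa D^i$ near the patches. Extend it to a smooth graph over $D^i$ with $|t|<\delta$ which is unchanged near the patches. We can prescribe the normal derivative of this graph along the boundary, and we choose it to make the graph tangent to $\xi$ there. We continue to call the new disc $D^i$.

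It remains to make the characteristic foliation radial. Let $Q$ be the positive part of $D^i$ with a thin collar of the dividing circle removed, so that the Liouville field points out of $Q$. Every point in the positive part of a patch flows towards the dividing circle. Hence, after applying the backward Liouville flow to $Q$, we may assume that $Q$ misses the patches. The form $\beta$ near $\pa Q$ extends to a form $\beta'$ on $Q$ which is isomorphic to the radial Liouville form on a round disc. Apply Lemma \ref{flex}. Now every leaf in the positive part runs from a single elliptic point to the dividing circle.

The negative part, with the patches and a thin collar of the dividing circle removed, is a union of rectangles. Two sides of each rectangle are leaves, one is a line of tangencies, and the Liouville field points out through the fourth. Choose coordinates $(p,q)\in[0,1]^2$ so that, near the boundary, $\beta=f\,dp$ with $f(p,0)=0$ and $\pa_qf>0$. After shrinking this neighborhood, $f$ extends over the rectangle with $\pa_qf>0$. Apply Lemma \ref{flex} with $\beta'=f\,dp$.

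Neither $Q$ nor the rectangles contain double points, so both applications of Lemma \ref{flex} can be confined to neighborhoods which miss all other sheets. Every leaf now runs from the elliptic point to the boundary, and we use the leaves as radii.
\end{proof}

\section{Proofs and examples}\label{examples}

We now prove the results stated in the introduction, and then illustrate them.

\begin{proof}[Proof of Theorem \ref{main}]
Around each component of $\Lambda$ with positive twisting choose a solid torus $N$ as in Subsection \ref{model}, using the framing given by $F$. Isotope $F$ to a surface $F_0$ outside these tori which ends in the model collars of the curves $\ell$. All boundary twistings of $F_0$ are non-positive. By Lemma \ref{onesided}, we may assume that $F_0$ is transverse to a contact vector field $\pm X$ which equals $\pm\pa_x$ near the model collars.

The dividing set cuts $\pa F_0$ into segments. Let $p$ be the number of segments on the curves $\ell$, and $q$ the number on the other components. Then $\tw(\Lambda,F)=(p-q)/2$, and there are $(p+q)/2$ dividing arcs. Let $q(R)$ be the number of segments of the second kind in a region $R$. Cutting along the dividing set gives
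$$\sum_R\bigl(\chi(R)-q(R)\bigr)=\chi(F)+\frac{p+q}2-q=m.$$
A term on the left is positive only if $R$ is a disc with $q(R)=0$, and then it equals $1$. So there are $m$ such regions $R^1,\dots,R^m$.

Flow $F_0$ for a short time $\eps$ along both $X$ and $-X$. The result is an embedded two-sided convex surface $S$ which double covers $F_0$ and is of the kind considered in Subsection \ref{tongues}. Each $R^i$ has one positive lift to $S$. By tightness and Giroux's criterion, its boundary is neither a Legendrian circle of twisting zero nor a closed dividing curve. Hence the lift is good.

Proposition \ref{build} gives a system of clasped discs $D^1,\dots,D^m$. By Corollary \ref{cover}, each $D^i$ has a clasp with itself whose loop $c^i$ is exceptional and has $\fr(c^i)=0$. In $\R^3$, Theorem \ref{discs} allows us to choose the loops with pairwise linking number zero.

We now move these loops into $F_0$. Translate $x$ so that the clasp of $c^i$ is $\{x=0,\ z=1-\eps,\ |y|\le1\}$. Then $R^i$ lies on both sides of the dividing arc which ends at $(0,0,1)$. Extend $F_0$ into $N$ by the rectangle
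$$\{x=0,\ 1-\eps\le z\le1,\ |y|\le2\}.$$

Away from the clasp, $c^i$ is a simple arc in the disc obtained by slitting $D^i$ along its double arcs. These slit discs are disjointly embedded, and an arc in a disc is determined up to isotopy by its ends. We may therefore assume that $c^i$ leaves the clasp through the part $z\ge1-\eps$, $y<0$ of one tongue, runs through the lift of $R^i$, and returns through the part $z\ge1-\eps$, $y>0$ of the other tongue. Projection along $X$ is then an isotopy from $c^i$ to a simple closed curve in the extended surface. This curve lies in $R^i$ except that it crosses the dividing set once. Since $\alpha(X)$ changes sign at the crossing, $X$ returns to $-X$ along the curve, which is thus the core of a M\"obius band. The isotopies and the bands for different $i$ are disjoint.

Away from the clasp, the framing of $c^i$ is transverse to $X$, and so agrees with the framing given by $F_0$. Along the clasp, the line spanned by $\pa_x-y\pa_z$ passes once through the direction of $X$, turning in the right-handed sense. Hence the band has framing $\fr(c^i)-\frac12=-\frac12$, and it is exceptional.
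\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Recall that $G_F(a,b)$ is the linking number of $a$ with the push-off of $b$ to both sides of $F$. The cores of the bands in Theorem \ref{main} therefore satisfy $G_F(c^i,c^i)=-1$, and $G_F(c^i,c^j)=2\lk(c^i,c^j)=0$ for $i\ne j$. Thus $\tb(\Lambda)-s(F)+\chi(F)\le u(F)$.

For a knot, $G_F$ is non-degenerate and $\sigma(\Lambda)=b_+-b_--s(F)/2$ by \cite{GL}. Substituting this and $-\chi(F)=b_++b_--1$ gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Suppose that $k=\tw(K,\Sigma)\ge g$, and choose $N$ around $K$. Isotope the pair $(\Sigma,K)$ to $(S\cup A,\ell)$, where $A\subset\pa N$ is the thin annulus between $\ell^-$ and $\ell^+$, and $S$ lies outside $N$ and ends in the model collars. The fields $\pm\pa_x$ along these collars point to the same side of $\Sigma$. We can therefore make $S$ convex as in Subsection \ref{tongues}.

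There are $2k$ dividing arcs, so the Euler characteristics of the regions add up to $2-2g+2k>0$. Some region is therefore a disc. If it is negative, we replace $\alpha$ by $-\alpha$ and $(y,z)$ by $(-y,-z)$, which preserves the model up to a translation in $x$. We may thus assume that it is positive, and then it is good by Giroux's criterion. Proposition \ref{build} and Corollary \ref{cover} give an exceptional loop $c$ with $\fr(c)=0$. Put $c$ in the position described in the proof of Theorem \ref{main}.

The parts of the two tongues with $z\ge1-\eps$ and $|y|\le2$ form a V-shaped trough, with the clasp along its bottom. Push the part of $A$ which lies over the trough down onto it, and round the bottom. This isotopy of $\Sigma$ makes it contain $c$. The loop enters the trough along one wall and leaves along the other, so it crosses $A$ once. On the way, the tangent line to the cross-section of the trough turns from $\pa_x+\pa_z$ through $\pa_x$ to $\pa_x-\pa_z$. The surface framing of $c$ is therefore $\fr(c)=0$.
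\end{proof}

\begin{remark}
We used only one property of $P\times\R$: compact subsets of its universal cover lie in balls which embed in standard contact $\R^3$. The tight contact structure on $\R^3$ is unique \cite{EL93}, so Theorem \ref{closed} and the first part of Theorem \ref{main} hold in every universally tight contact manifold covered by $\R^3$. Our proof does not apply to general tight contact manifolds, or to surfaces in the four-ball.
\end{remark}

\begin{example}
Let $F$ be the boundary connected sum of $m$ unknotted M\"obius bands with one negative half twist each. Its boundary is the unknot, and $s(F)=-2m$, $\chi(F)=1-m$ and $u(F)=m$. The unknot with $\tb=-1$ gives equality in Corollary \ref{cor}, so the number of bands in Theorem \ref{main} is optimal.
\end{example}

\begin{example}
Consider a connected reduced alternating diagram with $n$ crossings and writhe $\omega$. For one of its checkerboard surfaces $F$, the form $-G_F$ is the lattice of integral cycles of the Tait graph, and $s(F)=\omega-n$. The graph has no loops, so $u(F)=0$. If it has $r$ vertices, then $\chi(F)=r-n$, and we recover Ng's sharp bound $\tb\le\omega-r$ \cite{NG}.

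Corollary \ref{cor} shows that the same bound holds after we knot and link the bands of $F$ in any way which preserves their framings and linking numbers. The resulting links need not be alternating.
\end{example}

\begin{example}
Suppose that a Legendrian knot $K$ has a negative definite spanning surface $F$. Then $\tb(K)+1+2\sigma(K)\le0$. In the case of equality, $G_F$ is diagonal, and a diagonalizing basis is represented by disjoint M\"obius bands in $F$. This applies to every negative definite spanning surface of the unknot.

The $(3,-5)$ torus knot has $\sigma=8$ and a representative with $\tb=-15$, so it has no negative definite spanning surface. Both this obstruction and the diagonalizability for the unknot also follow from Donaldson's theorem \cite{DON}, applied to double branched covers. Here they are obtained without gauge theory.
\end{example}

\begin{example}
Let $K$ be the $(p,q)$-cable of a knot $J$, with winding number $p\ge2$, and let $\Sigma$ be the cabling torus. In $\R^3$, the only essential curves on $\Sigma$ with surface framing zero are the meridian and the longitude. They cross $K$ at least $p$ and $|q|$ times respectively. For $|q|\ge2$, Theorem \ref{closed} therefore gives $\tb(K)\le pq$. This recovers the sharp bound of Etnyre and Honda \cite{EH} for negative torus knots, including those for which the Kauffman bound is not sharp; compare also \cite{LS}.

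If instead $J\subset P\times\R$ is not null-homotopic, then the meridian is the only essential simple curve on $\Sigma$ which is null-homotopic in $P\times\R$. In this case $\tw(K,\Sigma)\le0$ for every $q$.
\end{example}

\end{document}
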